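\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Wp{\mathcal{W}_p}
\newcommand\Isom{\mathrm{Isom}}

\title[Isometric rigidity of $\mathcal{W}_p(X)$ over graphs]{Isometric rigidity of Wasserstein spaces over graphs: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kiss and Titkos that, for $p\geq1$, every isometry of the $p$-Wasserstein space over a countable connected graph comes from an isometry of the graph. The image of an arbitrary measure is found directly, without induction or approximation. Countability is not needed, and so every group is the isometry group of a $p$-Wasserstein space over a possibly uncountable graph.
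\end{abstract}
\maketitle

\section{Introduction}

Optimal transport turns the probability measures with finite $p$-th moment on a metric space $(X,\varrho)$ into a metric space $\Wp(X)$, called the $p$-Wasserstein space; see \cite{Villani} for the general theory. This note deals with the case where $X$ is a connected graph with its shortest path distance. Trees, integer lattices, Hamming cubes and sets with the discrete metric are all of this kind.

Each isometry of $X$ acts isometrically on $\Wp(X)$, and $\Wp(X)$ is called \emph{isometrically rigid} if it has no further isometries. Kloeckner \cite{Kloeckner} discovered that $\mathcal{W}_2(\mathbb{R}^n)$ is not rigid, and Geh\'er, Titkos and Virosztek \cite{GTV-line} showed that an isometry of $\mathcal{W}_1([0,1])$ can even split Dirac masses. In the positive direction, Bertrand and Kloeckner \cite{BK} proved rigidity in negative curvature for $p=2$. Very recently Lenze \cite{Lenze}, building on joint work with Alattar and Che \cite{ACL}, proved it for all geodesic Polish spaces when $p>1$ and $p\neq2$. Among non-geodesic spaces there are results on the discrete metric \cite{GTV-discrete}, on compact subsets of the line \cite{Stroher} and on generic compact spaces \cite{BSTV}. Kiss and Titkos \cite[Theorem 6]{KT} established rigidity for all countable connected graphs and all $p\geq1$. Theirs is the only proof of this theorem that we know of.\\

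Our contribution is a simpler proof of their result, which appears below as \textbf{Theorem \ref{t:main}}. It applies to graphs of any cardinality, and this allows us to realize every group as an isometry group in \textbf{Corollary \ref{c:groups}}.\\

Let us say what is borrowed and what is new. Two measures are \emph{neighbouring} if one arises from the other by moving some mass across a single edge. This notion, its metric characterization (Proposition \ref{p:char}), and its use to show that Dirac masses are preserved all come from \cite{KT}. Related notions appear in \cite[Definition 4.5]{GTV-Hilbert} and \cite[Section 2]{BSTV}. We prove the characterization afresh, with one rerouting of an optimal plan in place of the two perturbation arguments of \cite{KT}.

The main difficulty is to pass from Dirac masses to all measures. For the finite spaces of \cite[Section 2]{BSTV} this is done by recovering a measure from its distances to the Dirac masses. That fails for graphs: on the $4$-cycle with $p=1$, the uniform measure on either pair of opposite vertices has distance $1$ from every Dirac mass. Kiss and Titkos instead enumerate the vertices and run an induction on the support. They follow maximal curves of neighbouring measures, identify the images of these curves under two genericity conditions on the weights, and finish by approximation.

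We replace all of this by one observation. A pair of measures that are neighbouring across the edge $uv$ can be deformed linearly, through neighbouring pairs, into $(\delta_u,\delta_v)$. The edge used by the image pair cannot jump during the deformation, so it is determined by the images of $\delta_u$ and $\delta_v$. Moving the \emph{whole} atom at $u$ then shows that the image measure has at least as much mass at the image of $u$. Since the total mass is $1$, this identifies the image measure.

\section{Technical preliminaries}

By an \emph{isometry} we mean a distance preserving bijection, and $\Isom(Y)$ is the group of isometries of a metric space $Y$. A \emph{graph metric space} $(X,\varrho)$ is the vertex set of a connected graph with the shortest path distance. The graph need not be locally finite or countable. We fix such a space and a real number $p\geq1$, and write $\|f\|=\sum_{x\in X}|f(x)|$ for $f:X\to\mathbb{R}$.

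The elements of $\Wp(X)$ are the probability mass functions $\mu$ on $X$ such that $\sum_{x}\varrho^p(x,x_0)\mu(x)<\infty$ for some $x_0\in X$. For countable $X$ these are all the probability measures with finite $p$-th moment, and in general they are the countably supported ones. A \emph{transport plan} from $\mu$ to $\nu$ is a probability mass function $\pi$ on $X\times X$ with marginals $\mu$ and $\nu$. The metric $d_p$ is defined by minimizing the cost over all such plans:
\begin{equation*}
d_p^p(\mu,\nu)=\min_{\pi}\sum_{x,y\in X}\varrho^p(x,y)\,\pi(x,y).
\end{equation*}
Here we use the standard fact that on a complete separable metric space an optimal plan exists for every nonnegative continuous cost \cite[Theorem 4.1]{Villani}. It applies because $\mu$ and $\nu$ live on a countable closed subset of $X$. The proof of Theorem \ref{t:main} uses no other outside result.

For $\psi\in\Isom(X)$, the \emph{push-forward} is given by $(\psi_\#\mu)(\psi(x))=\mu(x)$. Relabelling a plan by $\psi$ does not change its cost, so $\psi_\#\in\Isom(\Wp(X))$. The map $\psi\mapsto\psi_\#$ respects composition, and it is injective because $\psi_\#\delta_x=\delta_{\psi(x)}$. Isometric rigidity means that it is also surjective.

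We begin with two familiar estimates; for the second, compare \cite[Proposition 3]{KT}.

\begin{proposition}\label{p:estimates}
Let $\mu,\nu\in\Wp(X)$, and put $\xi_s=(1-s)\mu+s\nu$. Then
\begin{align}
\|\mu-\nu\|&\leq 2\,d_p^p(\mu,\nu),\label{e:lower}\\
d_p^p(\xi_r,\xi_s)&\leq (s-r)\,d_p^p(\mu,\nu)\qquad(0\leq r\leq s\leq1).\label{e:segment}
\end{align}
\end{proposition}

\begin{proof}
Let $\pi$ be an optimal plan from $\mu$ to $\nu$. We have $\mu-\nu=\sum_{x,y}\pi(x,y)(\delta_x-\delta_y)$ and $\|\delta_x-\delta_y\|\leq2\varrho^p(x,y)$, which gives \eqref{e:lower}. For \eqref{e:segment}, keep $(1-s)\mu+r\nu$ in place and move $(s-r)\mu$ to $(s-r)\nu$ along $(s-r)\pi$.
\end{proof}

\begin{definition}[{\cite[Definition 2]{KT}}]
Let $\alpha>0$. The measures $\mu,\nu\in\Wp(X)$ are \emph{$\alpha$-neighbouring} if $\mu-\nu=\alpha(\delta_u-\delta_v)$ for some adjacent vertices $u$ and $v$.
\end{definition}

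The next statement is a form of \cite[Proposition 4]{KT}.

\begin{proposition}\label{p:char}
For $\mu,\nu\in\Wp(X)$ and $\alpha>0$ the following are equivalent.
\begin{itemize}
\item[(i)] $\mu$ and $\nu$ are $\alpha$-neighbouring.
\item[(ii)] $d_p^p(\mu,\nu)=\alpha$, and for each $t\in[0,\alpha]$ at most one $\xi\in\Wp(X)$ satisfies
\begin{equation}\label{e:between}
d_p^p(\mu,\xi)\leq t\qquad\mbox{and}\qquad d_p^p(\xi,\nu)\leq\alpha-t.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
\emph{(i)$\Longrightarrow$(ii):} Let $\mu-\nu=\alpha(\delta_u-\delta_v)$ with $u,v$ adjacent. Moving mass $\alpha$ from $u$ to $v$ costs $\alpha$, and this is optimal by \eqref{e:lower}. If $\xi$ satisfies \eqref{e:between}, then \eqref{e:lower} gives
\begin{equation*}
2\alpha=\|\mu-\nu\|\leq\|\mu-\xi\|+\|\xi-\nu\|\leq2t+2(\alpha-t)=2\alpha.
\end{equation*}
Equality in the first inequality puts $\xi(x)$ between $\mu(x)$ and $\nu(x)$ for every $x$. As $\xi$ has total mass $1$, it follows that $\xi=\mu-r(\delta_u-\delta_v)$ with $r\geq0$. Equality in the second gives $r=t$.

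\smallskip
\noindent\emph{(ii)$\Longrightarrow$(i):} Let $\pi$ be an optimal plan from $\mu$ to $\nu$. Its cost $\alpha$ is positive, so $t:=\pi(u,y)>0$ for some $u\neq y$. Note that $t\leq\alpha$ and $t\leq\mu(u)$. Put $k=\varrho(u,y)$, choose a vertex $v$ adjacent to $u$ with $\varrho(v,y)=k-1$, and let
\begin{equation*}
\xi=\mu-t(\delta_u-\delta_v)\in\Wp(X).
\end{equation*}
Moving mass $t$ from $u$ to $v$ shows that $d_p^p(\mu,\xi)\leq t$. Also, $\pi-t\delta_{(u,y)}+t\delta_{(v,y)}$ is a plan from $\xi$ to $\nu$ of cost $\alpha-t\big(k^p-(k-1)^p\big)\leq\alpha-t$. Thus $\xi$ satisfies \eqref{e:between}. By \eqref{e:segment}, so does $\mu-\frac{t}{\alpha}(\mu-\nu)$. These two measures must coincide, whence $\mu-\nu=\alpha(\delta_u-\delta_v)$.
\end{proof}

Condition (ii) refers only to the metric of $\Wp(X)$, so we obtain the following.

\begin{corollary}\label{c:preserve}
Isometries of $\Wp(X)$ send $\alpha$-neighbouring pairs to $\alpha$-neighbouring pairs.
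\end{corollary}

\section{The main result}

\begin{theorem}\label{t:main}
For every graph metric space $(X,\varrho)$ and every $p\geq1$, each isometry $\Phi$ of $\Wp(X)$ equals $\psi_\#$ for some $\psi\in\Isom(X)$. In particular, $\Isom(\Wp(X))\cong\Isom(X)$.
\end{theorem}

\begin{proof}
We may assume that $X$ has more than one point, so that each vertex is adjacent to another one.

\medskip
\noindent\underline{Step 1.} \emph{Dirac masses.} If $u$ and $v$ are adjacent, then $\Phi(\delta_u)$ and $\Phi(\delta_v)$ are $1$-neighbouring by Corollary \ref{c:preserve}. Hence $\Phi(\delta_u)$ has an atom of mass $1$ and is a Dirac mass. The same holds for $\Phi^{-1}$, so $\Phi(\delta_x)=\delta_{\psi(x)}$ for a bijection $\psi$ of $X$. Since $d_p(\delta_x,\delta_y)=\varrho(x,y)$, this bijection is an isometry. After replacing $\Phi$ by $\psi_\#^{-1}\circ\Phi$, we may assume that $\Phi$ fixes every Dirac mass, and we must show that it is the identity.

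\medskip
\noindent\underline{Step 2.} \emph{Arbitrary measures.} Let $\mu\in\Wp(X)$, and let $u$ be a vertex with $\mu(u)>0$. Choose $v$ adjacent to $u$ and move the whole atom at $u$ to $v$, that is, put $\nu=\mu-\mu(u)(\delta_u-\delta_v)$. For $s\in[0,1]$ the measures
\begin{equation*}
\mu_s=(1-s)\delta_u+s\mu\qquad\mbox{and}\qquad\nu_s=(1-s)\delta_v+s\nu
\end{equation*}
are $\alpha_s$-neighbouring, where $\alpha_s=1-s+s\mu(u)>0$. By Corollary \ref{c:preserve} so are their images, and therefore
\begin{equation*}
f(s)=\frac{\Phi(\mu_s)(u)-\Phi(\nu_s)(u)}{\alpha_s}
\end{equation*}
takes values in $\{-1,0,1\}$. The curves $\mu_s$ and $\nu_s$ are $d_p$-continuous by \eqref{e:segment}, and evaluation at $u$ is $d_p$-continuous by \eqref{e:lower}. Thus $f$ is continuous, and hence constant. Step 1 gives $f(0)=1$, so $f(1)=1$, which says that
\begin{equation*}
\Phi(\mu)(u)=\mu(u)+\Phi(\nu)(u)\geq\mu(u).
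\end{equation*}
The inequality $\Phi(\mu)(u)\geq\mu(u)$ is trivial when $\mu(u)=0$, so it holds at every vertex. Both $\Phi(\mu)$ and $\mu$ have total mass $1$, and we conclude that $\Phi(\mu)=\mu$.
\end{proof}

\section{Wasserstein spaces with a given isometry group}

Kiss and Titkos deduced from their theorem that each countable group is the isometry group of a $p$-Wasserstein space, and they asked about uncountable groups \cite[Corollary 7 and Problem 8]{KT}. Since Theorem \ref{t:main} does not require countability, their deduction now applies to all groups.

\begin{corollary}\label{c:groups}
For every group $H$ there is a graph metric space $X$ such that $\Isom(\Wp(X))\cong H$ for all $p\geq1$. If $H$ is countable, then $X$ can be chosen countable.
\end{corollary}

\begin{proof}
By the theorems of Frucht \cite{Frucht}, de Groot \cite{deGroot} and Sabidussi \cite{Sabidussi}, $H$ is isomorphic to the automorphism group of a simple graph, which can be taken countable if $H$ is countable. We may assume that the graph is connected, because the complement of a disconnected graph is connected and has the same automorphisms. A bijection of the vertices preserves adjacency in both directions exactly when it preserves the shortest path distance. So the associated metric space $X$ satisfies $\Isom(X)\cong H$, and Theorem \ref{t:main} applies.
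\end{proof}

This answers the question of \cite{KT} affirmatively, provided that non-separable base spaces are admitted, with countably supported measures as in Section 2. Without such a proviso there is a cardinality obstruction. If $X$ is complete and separable, then $\Wp(X)$ is separable \cite[Theorem 6.18]{Villani}. An isometry is determined by its values on a countable dense set, so in that case there are at most $2^{\aleph_0}$ isometries. We do not address which uncountable groups occur over separable spaces.

\end{document}
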